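\documentclass[a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}

\title{Unbroken fusion category symmetries and ground states with a prescribed commutative Q-system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{rem}[defi]{Remark}
\numberwithin{equation}{section}

\newcommand\cala{\mathcal{A}}
\newcommand\calb{\mathcal{B}}
\newcommand\calc{\mathcal{C}}
\newcommand\cald{\mathcal{D}}
\newcommand\calj{\mathcal{J}}
\renewcommand\hom{\operatorname{Hom}}
\newcommand\id{\mathrm{id}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\en}{End}
\DeclareMathOperator{\bimod}{Bimod}

\begin{document}
\maketitle

\begin{abstract}
Let $\calc$ be a unitary fusion category. We construct a translation invariant nearest neighbor Hamiltonian with $\calc$-symmetry and a pure ground state in which the symmetry is completely unbroken. If we allow interactions of infinite range, decaying as fast as we please, then the translation invariant ground state can be made unique. More generally, we show that an irreducible Q-system in the Drinfeld center of $\calc$ describes the order parameters of such a ground state if and only if it is commutative. This answers the lattice version of the question whether every unitary fusion category is a symmetry of a theory with a unique vacuum. The conformal version remains open.
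\end{abstract}

\tableofcontents

\section{Introduction}

Commutative Q-systems classify the finite index local extensions of a conformal net. The maximal ones in the double of a modular category are well understood. Rehren \cite{Reh} produced them by $\alpha$-induction, and they are exactly the full centers \cite{KR}\cite{BKL}. Oikawa \cite{Oik} extended Rehren's construction and its description as a full center to $G$-braided categories, with applications to fixed point nets.

All of this starts from a net that is already given. A basic open problem, which goes back to V.~Jones (see \cite{VJ}), is to decide which categories come from a physical system at all. Gannon and Rayhaun \cite[Section 4.3]{GR} ask whether every unitary fusion category $\calc$ is a symmetry of a unitary two-dimensional conformal field theory with a unique vacuum. Positive answers are known for particular classes, such as pointed categories \cite{EG} and Tambara--Yamagami categories of odd order groups \cite{Bis}. The Haagerup category was treated only recently \cite{Hua}\cite{DJX}\cite{Arh}.

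The condition on the vacuum is already an issue on the lattice. Every $\calc$ acts on an anyon chain \cite{Fei}\cite{CJ}\cite{EJ}, and every full center gives a gapped symmetric Hamiltonian \cite{Ina}, but these models have nontrivial order parameters. In general, the order parameters of a ground state are expected to form a commutative Q-system in the Drinfeld center $Z(\calc)$, and the Q-systems that are not maximal are expected to describe gapless phases \cite{CW}\cite{BPSW}. The lattice constructions in \cite{BBST} reduce the realization of such a phase to that of a model in which a smaller symmetry is unbroken, and take that model as an input. Evans and C.~Jones \cite{EJ} showed that anyon chains always have pure symmetric states. We know of no earlier construction of Hamiltonians with such ground states for a general $\calc$. For the Haagerup category, candidates were found numerically \cite{HLOTT}\cite{Van}.

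This article has two main results. The first one (Theorem \ref{main1}) says that the Q-systems of order parameters, which we call condensates, are exactly the irreducible commutative Q-systems in $Z(\calc)$. Each of them is realized in two ways:
\begin{itemize}
\item by a pure ground state of a translation invariant nearest neighbor interaction, whose vacuum vector is unique in its GNS representation;
\item by the only translation invariant ground state, again pure, of an interaction that decays at any prescribed rate.
\end{itemize}
The second one (Theorem \ref{main2}) spells out the case of the trivial Q-system: every unitary fusion category is an unbroken symmetry of such Hamiltonians. This applies, for example, to the Asaeda--Haagerup and extended Haagerup categories.

We do not solve the conformal problem, and we do not claim that our models have conformal scaling limits. We also do not know whether finite range and uniqueness among all translation invariant ground states can be achieved at the same time.

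In both constructions, each site is surrounded by infinitely many nested arcs labeled by objects of the category. An order parameter must cross these arcs, and only those that commute with the labels survive. The nearest neighbor interaction is a categorical version of the Motzkin chains of \cite{BCMNS}\cite{MS}. The second construction borrows the idea of random spacers from Ornstein's rank one transformations \cite{Orn}.

The sections are arranged as follows. Section \ref{sec_prelim} recalls full centers and anyon chains. In Section \ref{sec_cond}, we show that condensates are commutative and use $\alpha$-induction to reduce the realization problem to a statement about fusion subcategories. Section \ref{sec_models} contains the two constructions, and Section \ref{sec_main} contains the main theorems.

\section{Preliminaries}
\label{sec_prelim}

\subsection{Full centers and $\alpha$-induction}

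In this subsection, we describe commutative Q-systems in terms of subcategories of bimodule categories.

Throughout, $\calc$ is a unitary fusion category. We suppress associativity and unit constraints and omit $\otimes$ between objects. The unitary half-braiding of $z \in Z(\calc)$ is denoted by $e_{z,y}: zy \to yz$. A Q-system $B$ is \emph{irreducible} if $\dim \hom(\one,B) = 1$.

For an irreducible Q-system $B$ in $\calc$, the category $\calb = \bimod_\calc(B)$ is a unitary fusion category. We realize $M \otimes_B N$ as the range of the standard projection on $MN$. For $z \in Z(\calc)$, the half-braiding makes $\alpha(z) \coloneqq zB$ a bimodule. This $\alpha$-induction is a braided equivalence $\alpha: Z(\calc) \to Z(\calb)$ \cite{Sch}. We identify $\alpha(z) \otimes_B M$ with $zM$ and $M \otimes_B \alpha(z)$ with $Mz$. Then the half-braiding of $\alpha(z)$ is $e_{z,M}$.

For a fusion subcategory $\cald \subset \calb$ and $z \in Z(\calb)$, put
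\[
T_\cald(z) \coloneqq \{ t \in \hom_\calb(\one, z) \mid e_{z,M}(t \otimes \id_M) = \id_M \otimes t \text{ for all } M \in \cald \}.
\]
These spaces are functorial in $z$ and closed under tensor products.

\begin{lem}
\label{lem_pair}
Let $\Theta$ be an irreducible commutative Q-system in $Z(\calc)$ with coproduct $\Delta$. Then there are $B$ and $\cald$ as above and a natural isomorphism $\hom(\Theta,z) \cong T_\cald(\alpha(z))$ that takes the product $(s \otimes t)\Delta$ to the tensor product.
\end{lem}

\begin{proof}
As a Q-system in $\calc$, $\Theta$ is a direct sum of simple Q-systems. Let $B_0$ be one of them. The projection $\Theta \to B_0$ is an algebra homomorphism. Since $\Theta$ is commutative, the universal property of the full center \cite{Dav} gives a homomorphism $\Theta \to Z(B_0)$ in $Z(\calc)$. It is injective because $\Theta$ has no nontrivial ideals. The full center is a Morita invariant \cite{Dav}, so we may replace $B_0$ by an irreducible Q-system $B$.

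The algebra $\alpha(Z(B))$ is $I(\one)$, where $I$ is the right adjoint of the forgetful functor $Z(\calb) \to \calb$. By \cite[Theorem 4.10]{DMNO}, every \'etale subalgebra of $I(\one)$ is of the form $I_\cald(\one)$ for a fusion subcategory $\cald$, where $I_\cald$ is the right adjoint of the forgetful functor from $Z(\calb)$ to the relative center $Z_\cald(\calb)$. Hence $\hom(z,\Theta) \cong \hom_{Z_\cald(\calb)}(\alpha(z),\one)$, compatibly with products. Taking adjoints gives the statement.
\end{proof}

\subsection{Anyon chains and charged fields}

In this subsection, we fix our notation for anyon chains, following \cite{CJ}\cite{EJ}.

Let $W$ be a nonzero object of $\calc$. We call $W$ \emph{full} if it contains every simple object. For a finite interval $I \subset \mathbb{Z}$, let $W^I$ be the tensor product of copies of $W$ indexed by $I$, and put $\cala_I \coloneqq \en(W^I)$. Tensoring with identities gives an inductive system. Its C${}^\ast$-limit $\cala = \cala(\calc,W)$ is the algebra of symmetric observables. The shift is denoted by $\tau$.

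For $z \in Z(\calc)$, put $E_z^I \coloneqq \hom(W^I, zW^I)$. We add a site on the right by $f \mapsto f \otimes \id_W$ and a site on the left by $f \mapsto (e_{z,W}^\ast \otimes \id)(\id_W \otimes f)$. An element of the union $E_z$ is called a \emph{field of type $z$}. For local observables $a,b$ and fields $f \in E_z$ and $g \in E_w$, put
\[
afb \coloneqq (\id_z \otimes a) f b \in E_z, \qquad f \cdot g \coloneqq (\id_z \otimes g) f \in E_{zw}.
\]
By the naturality of half-braidings, a field commutes with the observables whose supports are disjoint from its own, and
\begin{equation}
\label{eq_exchange}
f \cdot g = (e_{w,z} \otimes \id)(g \cdot f) \quad \text{if $f$ is supported to the left of $g$}.
\end{equation}
For full $W$, the completions of the spaces $E_z$ are the DHR bimodules of \cite{CJ}. There are finitely many $f_i \in E_z$ with $\sum_i f_i f_i^\ast = \id$, and $g \otimes f \mapsto f \cdot g$ identifies $E_w \otimes_\cala E_z$ with $E_{zw}$.

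Let $\omega$ be a state of $\cala$. We denote by $H_z$ the Hilbert space obtained from $E_z$ and the form $\omega(f^\ast g)$, and by $f\Omega$ the class of $f$. The algebra $\cala$ acts on $H_z$ from the left, and $H \coloneqq H_\one$ is the GNS representation.

An \emph{interaction} is a sequence $h = (h_n)_{n \ge 1}$ of positive elements $h_n \in \cala_{[1,n]}$ with $\sum_n \|h_n\| < \infty$. Its formal Hamiltonian is $\sum_{i,n} \tau^i(h_n)$. It is \emph{nearest neighbor} if $h_n = 0$ for $n > 2$. A \emph{translation invariant ground state} is a translation invariant state that minimizes $\sum_n \omega(h_n)$. In all our models the minimum is zero, and we then say that $\omega$ has \emph{zero energy}. We put
\[
K_z \coloneqq \{ \xi \in H_z \mid \tau^i(h_n)\xi = 0 \text{ for all } i,n \}.
\]
The vacuum vector is \emph{unique} if $K_\one = \mathbb{C}\Omega$.

\section{Condensates}
\label{sec_cond}

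\subsection{The condensate of a pure state}

In this subsection, we attach a Q-system to a pure state, as in the framework of \cite{EJ}, and show that translation invariance forces it to be commutative.

Let $W$ be full and let $\omega$ be pure. An intertwiner $s \in \hom_\cala(H,H_z)$ is an order parameter: it gives an expectation value $\langle s\Omega, f\Omega \rangle$ to each field of type $z$. It induces $s_w \coloneqq \id_{E_w} \otimes s: H_w \to H_{zw}$. For $t \in \hom_\cala(H,H_w)$, put $s \cdot t \coloneqq s_w t$.

The representations $H_z$ generate a module C${}^\ast$-category over $Z(\calc)$ in which $H$ is simple. The internal endomorphism algebra of $H$ is an irreducible Q-system $\Theta_\omega$ \cite{Ost}\cite{JP}. It is characterized as an algebra by a natural isomorphism
\[
\hom(\Theta_\omega, z) \cong \hom_\cala(H,H_z)
\]
that takes $(s \otimes t)\Delta$ to $s \cdot t$.

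\begin{defi}
We call $\Theta_\omega$ the \emph{condensate} of $\omega$. The symmetry is \emph{unbroken} in $\omega$ if $\Theta_\omega = \one$.
\end{defi}

\begin{prop}
\label{prop_comm}
The condensate of a pure translation invariant state is commutative.
\end{prop}

\begin{proof}
For $a \in \cala$, every weak limit point of $\tau^n(a)$ on $H$ as $|n| \to \infty$ is central, and hence equal to $\omega(a)$. Since fields commute with distant observables, $\tau^n(a) \to \omega(a)$ weakly on every $H_z$.

Let $s: H \to H_z$ and $t: H \to H_w$ be isometric intertwiners. Let $U$ be the unitary on $H_z$ given by $f\Omega \mapsto \tau(f)\Omega$. It preserves the finite dimensional space $\hom_\cala(H,H_z)\Omega$. Hence $U^n s\Omega \to s\Omega$ along a sequence $n \to \infty$, to which we restrict ourselves.

Take fields $f$ and $g$ such that $\eta \coloneqq s\Omega - f\Omega$ and $\eta' \coloneqq t\Omega - g\Omega$ have norms less than $\delta < 1$, and put $f_n \coloneqq \tau^n(f)$. From $\|(f \cdot g)\Omega\|^2 = \langle f\Omega, g^\ast g f\Omega \rangle$, which holds for all fields, we obtain
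\begin{align*}
\|(s \cdot t)\Omega - (f_n \cdot g)\Omega\| &\le \delta + \langle \eta, \tau^{-n}(g^\ast g)\eta \rangle^{1/2} + o(1), \\
\|(t \cdot s)\Omega - (g \cdot f_n)\Omega\| &\le \delta + \langle \eta', \tau^{n}(f^\ast f)\eta' \rangle^{1/2} + o(1).
\end{align*}
Both right-hand sides are eventually less than $3\delta$. For large $n$, we have $g \cdot f_n = (e_{z,w} \otimes \id)(f_n \cdot g)$ by \eqref{eq_exchange}. Since $\delta$ is arbitrary and $\Omega$ is cyclic, $t \cdot s = e_{z,w}(s \cdot t)$.
\end{proof}

\subsection{$\alpha$-induction for ground states}

In this subsection, we move ground states from a chain over $\calb = \bimod_\calc(B)$ to a chain over $\calc$. Compare the reduction in \cite{BBST}.

Let $\cald \subset \calb$ be a fusion subcategory and let $Y$ be a nonzero object of $\cald$. For $t \in T_\cald(z)$, the field $t \otimes \id_{Y^I}$ of the chain $\cala(\calb,Y)$ does not depend on $I$. We denote it again by $t$. It commutes with all observables.

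\begin{defi}
A \emph{model for $\cald \subset \calb$} consists of a nonzero object $Y$ of $\cald$, an interaction $h$ on $\cala(\calb,Y)$ and a translation invariant state $\omega$ of zero energy such that $K_z = T_\cald(z)\Omega$ for every $z \in Z(\calb)$.
\end{defi}

The inclusion $T_\cald(z)\Omega \subset K_z$ is automatic. To obtain equality, it is enough to find for every field $f \in E_z$ an element $\kappa \in T_\cald(z)$ with
\begin{equation}
\label{eq_goal}
\langle \xi, f\Omega \rangle = \langle \xi, \kappa\Omega \rangle \quad \text{for all } \xi \in K_z.
\end{equation}
Indeed, a vector of $K_z$ orthogonal to $T_\cald(z)\Omega$ is then zero.

\begin{prop}
\label{prop_induction}
Let $(Y,h,\omega)$ be a model for $\cald \subset \calb$, let $W$ be a full object of $\calc$ containing $Y$, and let $\delta > 0$. Then $\cala(\calc,W)$ has an interaction $h'$ and a translation invariant state $\omega'$ of zero energy with the following properties.
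\begin{enumerate}
\item We have $\|h_2'\| \le \|h_2\| + \delta$ and $\|h_n'\| = \|h_n\|$ for $n \ne 2$.
\item The state $\omega'$ is pure and its vacuum vector is unique.
\item There is a natural isomorphism $\hom(\Theta_{\omega'},z) \cong T_\cald(\alpha(z))$ compatible with products.
\item If $\omega$ is the only translation invariant ground state of $h$, then $\omega'$ is the only one of $h'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v_I: Y \otimes_B \dots \otimes_B Y \to W^I$ be the canonical isometry and put $P_I \coloneqq v_I v_I^\ast$. The projections $P_{[i,i+1]}$ commute, and $P_I$ is the product of those inside $I$ when $|I| \ge 2$. For a field $g \in E^I_{\alpha(z)}$ of the chain over $\calb$, put $j_I(g) \coloneqq (\id_z \otimes v_I) g v_I^\ast \in E_z^I$. Since $g$ is a bimodule morphism,
\begin{equation}
\label{eq_j}
P_J j_I(g) = j_I(g) P_J = j_J(g) \quad \text{for } J \supset I.
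\end{equation}

Conversely, let $f \in E_z^I$ and suppose that $J$ extends $I$ on both sides. Then $\varepsilon(f) \coloneqq (\id_z \otimes v_J^\ast) f v_J$ is a bimodule morphism, because $B$ acts through the two end sites of $J$. We have $P_J f P_J = j_J(\varepsilon(f))$, so $\varepsilon(f) \in E_{\alpha(z)}$ does not depend on $J$ by \eqref{eq_j}. For all large $J$, these formulas give
\begin{equation}
\label{eq_eps}
\varepsilon(j_I(g)) = g, \qquad \varepsilon(j_I(a) f) = a\,\varepsilon(f), \qquad \varepsilon(f^\ast P_J f') = \varepsilon(f)^\ast \varepsilon(f').
\end{equation}
For the last one, note that the projections $P_{[i,i+1]}$ not contained in $J$ commute with $f$ and $f'$.

The map $\varepsilon$ is unital and positive on observables. Put $\omega' \coloneqq \omega \circ \varepsilon$ and $h_n' \coloneqq j_{[1,n]}(h_n)$, and add $\delta(1 - P_{[1,2]})$ to $h_2'$. Then $\omega'$ has zero energy and (1) holds. Any state $\varphi$ of zero energy satisfies $\varphi(P_J) = 1$. By \eqref{eq_j}, the states $\varphi \circ j_J$ then define a state $\varphi_0$ of zero energy for $h$, and $\varphi = \varphi_0 \circ \varepsilon$. This proves (4).

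We mark the objects associated with $\omega'$ by primes. Let $P$ be the strong limit of $P_J$ on $H_z'$. By \eqref{eq_eps}, the map $P f\Omega' \mapsto \varepsilon(f)\Omega$ is a unitary $PH'_z \to H_{\alpha(z)}$ that intertwines $j_I(a)$ and $a$. It therefore maps $K_z'$ onto $K_{\alpha(z)}$. Thus $K_z'$ consists of the vectors
\[
\xi_t \coloneqq j_I(t)\Omega', \qquad t \in T_\cald(\alpha(z)),
\]
and $\xi_t$ does not depend on $I$. Taking $I$ disjoint from the support of a local observable $a$, we get $\langle \xi_t, a\xi_t \rangle = \|t\|^2 \omega'(a)$. Hence $a\Omega' \mapsto a\xi_t$ is an intertwiner. Every intertwiner $H' \to H_z'$ maps $\Omega'$ into $K_z'$ and so is of this form. The case $z = \one$ gives (2), and $j_I(t) \cdot j_I(t') = j_I(t \otimes t')$ gives (3).
\end{proof}

\section{Construction of models}
\label{sec_models}

In this section, we construct two models for an arbitrary inclusion $\cald \subset \calb$ of unitary fusion categories. All tensor products are taken in $\calb$. If $\cald$ is trivial, then $Y = \one$ and $h = 0$ give a model whose algebra of observables is $\mathbb{C}$. We therefore assume that $\cald$ is nontrivial.

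\subsection{Nested arcs}

Let $X$ be the direct sum of one copy of each simple object of $\cald$ and put $d \coloneqq \dim X > 1$. Let $r: \one \to X\overline{X}$ be a standard solution of the conjugate equations, normalized to be an isometry. Put
\[
Y \coloneqq \one \oplus X \oplus \overline{X}.
\]
We label the three summands by the letters $0,+,-$ and denote their inclusions by $\iota_0, \iota_+, \iota_-$. A word $v$ on an interval $I$ defines a projection $p_v \in \cala_I$. More generally, a condition on finitely many letters defines a projection, namely a sum of some $p_v$.

We count the letters as $0,1,-1$. A word is \emph{balanced} if its partial sums are nonnegative and its sum is zero. We match the letters $+$ and $-$ like parentheses, and call the interval from a letter $+$ to its partner an \emph{arc}. For a balanced word $w$ of length $n$, define an isometry $c_w: \one \to Y^n$ recursively by
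\[
c_\emptyset \coloneqq \id_\one, \qquad c_0 \coloneqq \iota_0, \qquad c_{ww'} \coloneqq c_w \otimes c_{w'}, \qquad c_{+w-} \coloneqq (\iota_+ \otimes c_w \otimes \iota_-) r.
\]
For $z \in Z(\calb)$, define an operator $\Phi$ on $\hom_\calb(\one,z)$ by
\[
\Phi(t) \coloneqq (\id_z \otimes r^\ast)(e_{z,X}^\ast \otimes \id_{\overline{X}})(\id_X \otimes t \otimes \id_{\overline{X}}) r.
\]

\begin{lem}
\label{lem_phi}
\begin{enumerate}
\item The operator $\Phi$ is a contraction, and its powers converge to the orthogonal projection onto $T_\cald(z)$.
\item Let $f \in E_z^J$ and let $w,w'$ be balanced words on $J$. Extend them by the same letters to balanced words $\tilde{w}, \tilde{w}'$ on a larger interval. If the new letters form $m$ arcs around $J$, then
\[
(\id_z \otimes c_{\tilde{w}'}^\ast) f c_{\tilde{w}} = \Phi^m \bigl( (\id_z \otimes c_{w'}^\ast) f c_w \bigr).
\]
\end{enumerate}
\end{lem}

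\begin{proof}
(1) Decomposing $X$ into simple objects expresses $\Phi$ as a convex combination of contractions, in which the identity has weight $1/d$. Hence $1$ is its only possible eigenvalue of modulus one, and $\Phi^m$ converges to the orthogonal projection onto the fixed vectors. The number $\langle t, \Phi(t) \rangle$ is the inner product of $(t \otimes \id)r$ and $(e_{z,X}^\ast \otimes \id)(\id \otimes t \otimes \id) r$, both of which have norm $\|t\|$. So $t$ is fixed if and only if these two vectors are equal. By Frobenius reciprocity, this means $t \in T_\cald(z)$.

(2) We obtain $\tilde{w}$ from $w$ by attaching balanced words on either side and by enclosing the word in an arc $m$ times. The first operation has no effect by the naturality of the half-braiding, and the second one applies $\Phi$.
\end{proof}

In each model, we specify a set $M$ of balanced words on certain intervals $J$ and put
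\[
\Psi_J \coloneqq |M|^{-1/2} \sum_{w \in M} c_w, \qquad q_J \coloneqq \Psi_J \Psi_J^\ast, \qquad b_J \coloneqq \sum_{w \in M} p_w, \qquad t_J(f) \coloneqq (\id_z \otimes \Psi_J^\ast) f \Psi_J
\]
for $f \in E_z^J$. Then $q_J \le b_J$ and
\begin{equation}
\label{eq_compress}
q_J f q_J = t_J(f) \otimes q_J \quad \text{in } E_z^J.
\end{equation}

\subsection{A nearest neighbor model}

In this subsection, $M$ is the set of all balanced words on $J$. Let $h_2 \in \en(YY)$ be the sum of the range projections of the three isometries
\[
\frac{\iota_+ \otimes \iota_0 - \iota_0 \otimes \iota_+}{\sqrt{2}}, \qquad \frac{\iota_- \otimes \iota_0 - \iota_0 \otimes \iota_-}{\sqrt{2}}, \qquad \frac{c_{+-} - c_{00}}{\sqrt{2}}
\]
and the projection $p_{+-} - c_{+-}c_{+-}^\ast$. Put $h_n \coloneqq 0$ for $n \neq 2$.

\begin{lem}
\label{lem_moves}
The translates of $h_2$ inside $J$ annihilate $\Psi_J$. Conversely, if they annihilate a vector $\xi$ in a representation of $\cala$, then $b_J \xi = q_J \xi$.
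\end{lem}

\begin{proof}
The moves ${+0} \leftrightarrow {0+}$, ${-0} \leftrightarrow {0-}$ and $00 \leftrightarrow {+-}$ preserve balanced words. They are implemented by the partial isometries $(\iota_\pm \otimes \iota_0)(\iota_0 \otimes \iota_\pm)^\ast$ and $c_{+-}c_{00}^\ast$ and their adjoints. If such a partial isometry $u$ implements a move from $w$ to $w'$, then $u c_w = c_{w'}$. This gives the first statement.

The assumption on $\xi$ gives $p_{w'}\xi = u p_w \xi$. Every balanced word can be reached from $0 \cdots 0$, since an innermost arc can be shrunk and removed. By induction, $p_w \xi = c_w c_{0 \cdots 0}^\ast \xi$. Summing over $w$ shows that $b_J \xi$ lies in the range of $q_J$.
\end{proof}

Let $\mu$ be the uniform product measure on $\{0,+,-\}^{\mathbb{Z}}$. By the recurrence of the random walk, for almost every $x$, every finite interval lies inside infinitely many arcs. Replacing a finite subword by one with the same sum leaves all but finitely many of these arcs unchanged.

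The union of two intersecting intervals on which $x$ is balanced has the same property. Let $J_n(x)$ be the largest such interval with $0 \in J_n(x) \subset [-n,n]$, or the empty set if there is none. Almost surely $J_n$ increases to $\mathbb{Z}$. Replacing the word on $J_n$ by another balanced word does not change $J_m$ for $m \ge n$. Hence the $\sigma$-algebras $\mathcal{G}_n$ generated by $J_n$ and the letters outside $J_n$ decrease. Given $\mathcal{G}_n$, the word on $J_n$ is uniformly distributed on the balanced words. An event in $\bigcap_n \mathcal{G}_n$ is almost surely invariant under finite permutations of the sites, so it is trivial by the Hewitt--Savage law.

\begin{lem}
\label{lem_limit1}
Let $f \in E_z^I$, and put $t_J(f) \coloneqq 0$ if $I \not\subset J$. Then $t_{J_n}(f)$ converges in $L^2(\mu)$ to a constant $\kappa(f) \in T_\cald(z)$, and $\kappa(\tau(f)) = \kappa(f)$.
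\end{lem}

\begin{proof}
We may assume $f = p_{v'} f p_v$ for words $v,v'$ on $I$. If their sums differ, then $t_J(f) = 0$. Otherwise, for $x$ with $x|_I = v$, let $x'$ be obtained by replacing $v$ by $v'$, and put
\[
F_n(x) \coloneqq (\id_z \otimes c_{x'|_{J_n}}^\ast) f c_{x|_{J_n}}
\]
if $I \subset J_n$ and $x'|_{J_n}$ is balanced. Put $F_n(x) \coloneqq 0$ in all other cases. Then $t_{J_n}(f)$ is the conditional expectation of $F_n$ given $\mathcal{G}_n$. By Lemma \ref{lem_phi}, the bounded sequence $F_n$ converges almost surely to a function $F$ with values in $T_\cald(z)$, and $F$ does not depend on the choice of the origin. The reverse martingale theorem gives the statement with $\kappa(f) = \int F \, d\mu$.
\end{proof}

For $z = \one$, we obtain a translation invariant state $\omega \coloneqq \kappa$. It has zero energy by Lemma \ref{lem_moves}. For almost every $x$, put $\omega_x(a) \coloneqq c_{x|_J}^\ast a c_{x|_J}$, where $J$ is an arc around the support of $a$. The proof above shows that
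\begin{equation}
\label{eq_diagonal}
\omega(a) = \int \omega_x(a) \, d\mu(x) \quad \text{if $a$ is local and commutes with every $p_v$}.
\end{equation}

\begin{prop}
\label{prop_nn}
The triple $(Y,h,\omega)$ is a model for $\cald \subset \calb$.
\end{prop}

\begin{proof}
We verify \eqref{eq_goal} for $f = p_{v'} f p_v \in E_z^I$, where $0 \in I$. Let $\xi \in K_z$.

\emph{Case 1: the words $v$ and $v'$ have the same sum.} The condition $J_n = J$ defines a projection $b_J \rho_{n,J}$, where $\rho_{n,J}$ is a condition on the letters outside $J$. For fixed $n$, these projections are mutually orthogonal. Put
\[
f_n \coloneqq \sum_{J \supset I} b_J \rho_{n,J} \, f \, b_J \rho_{n,J},
\]
so that $\|f_n\| \le \|f\|$. With probability tending to one, $J_n$ contains $I$ and is unchanged when the word on $I$ is replaced by any word with the same sum. The fields $f$ and $f_n$ agree on the projection defined by this condition, so $f_n \Omega \to f\Omega$. By Lemma \ref{lem_moves} and \eqref{eq_compress},
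\[
\langle \xi, f_n \Omega \rangle = \langle \xi, \eta_n \rangle, \qquad \eta_n \coloneqq \sum_{J \supset I} \rho_{n,J} (t_J(f) \otimes q_J) \Omega.
\]
By orthogonality, $\|\eta_n - \kappa(f)\Omega\|^2 = \int \|t_{J_n}(f) - \kappa(f)\|^2 \, d\mu$. This tends to zero by Lemma \ref{lem_limit1}, which proves \eqref{eq_goal}.

\emph{Case 2: the sums differ.} We show that $\langle \xi, f\Omega \rangle = 0$. Let $\zeta$ be the natural projection onto the $\one$-isotypic component of an object, and let $\zeta_J \in \cala_J$ be its component on $Y^J$. Define a projection
\[
Q_n \coloneqq \sum_y p_y \prod_J \zeta_J,
\]
where $y$ runs over the words on $[-n,n]$ and $J$ over the arcs of $y$ whose endpoints lie outside $I$ and enclose it. Since $q_J \le \zeta_J$, Lemma \ref{lem_moves} gives $Q_n \xi = \xi$. It is therefore enough to show $\omega(f^\ast Q_n f) \to 0$.

Take $x$ with $x|_I = v$ and let $x'$ be obtained by replacing $v$ by $v'$. Let $L_1 \subset L_2 \subset \cdots$ be the arcs of $x'$ that enclose $I$, and put $f^{(k)} \coloneqq \zeta_{L_k} \cdots \zeta_{L_1} f$. By \eqref{eq_diagonal} and dominated convergence, it suffices to prove
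\begin{equation}
\label{eq_decay}
\omega_x(f^{(k+1)\ast} f^{(k+1)}) \le d^{-1} \omega_x(f^{(k)\ast} f^{(k)}) \quad \text{for } k > |I|.
\end{equation}

Write $f^{(k)} = \sum_i (\id_z \otimes u_i) g_i$ with an orthonormal basis $\{u_i\}$ of $\hom(\one, Y^{L_k})$ and morphisms $g_i: Y^{L_k} \to z$. The two words strictly between the endpoints of $L_k$ and those of $L_{k+1}$ are balanced, and they drop out of both sides of \eqref{eq_decay} by naturality. After removing them, the left-hand side is the expectation of
\[
\sum_i G_i^\ast (\id_z \otimes \zeta_{X\overline{X}}) G_i, \qquad G_i \coloneqq (e_{z,X}^\ast \otimes \id_{\overline{X}})(\id_X \otimes g_i \otimes \id_{\overline{X}}).
\]

The sum of $x$ on $L_{k+1}$ is nonzero. If it is positive, then all partial sums from the left end are positive, since $k > |I|$. So the left endpoint is matched in $x$ with a site outside $L_{k+1}$. If it is negative, the same holds for the right endpoint. By sphericality, $\omega_x$ takes the normalized partial trace over this endpoint. Both normalized partial traces of $\zeta_{X\overline{X}}$ act on a simple summand $\lambda$ as $(d \dim \lambda)^{-1} \le d^{-1}$, and the half-braidings cancel by naturality. What remains is at most $d^{-1} \sum_i g_i^\ast g_i = d^{-1} f^{(k)\ast} f^{(k)}$. This proves \eqref{eq_decay}.
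\end{proof}

\begin{rem}
This interaction has other ground states, for example those in which every letter is $+$. The next model removes them at the cost of an infinite range.
\end{rem}

\subsection{A model with a unique ground state}

In this subsection, we use sets $M_k$ of balanced words of length $n_k$, defined recursively. Put $M_1 \coloneqq \{+-\}$. Suppose that $M_1, \dots, M_{k-1}$ are given, and put $m_k \coloneqq 1 + n_1 + \dots + n_{k-1}$. A \emph{tile} is a word $w$ or $w0$ with $w \in M_{k-1}$. Let $M_k$ consist of the words
\begin{equation}
\label{eq_word}
{+} \; w_1 \cdots w_{k-1} \; y \; w'_{k-1} \cdots w'_1 \; {-},
\end{equation}
where $w_j, w_j' \in M_j$ and $y$ is a concatenation of tiles of total length $N_k$.

We choose $N_k$ as follows. Let $C(N)$ be the number of concatenations of tiles of length $N$. The two tile lengths are coprime. By the renewal theorem \cite[Chapter XIII]{Fel}, $C(N) \sim \gamma^N/\ell$ for some $\gamma > 0$ and $\ell \in [n_{k-1}, n_{k-1}+1]$. The proportion of concatenations in which a tile starts after exactly $i$ sites is $C(i)C(N-i)/C(N)$. Hence there is $R_k \ge 1$ with
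\begin{equation}
\label{eq_renewal}
\left| n_{k-1} \frac{C(i)C(N-i)}{C(N)} - 1 \right| \le \frac{2}{n_{k-1}} \quad \text{whenever } i, N-i \ge R_k.
\end{equation}
Take any $N_k \ge 4^k (R_k + m_k)$.

Every arc in a word of $M_k$ carries a word of $M_j$ for some $j \le k$. We call $j$ its \emph{level}. A word is \emph{admissible} if it is a subword of an element of some $M_k$. Let $\chi_J$ be the projection onto the admissible words on $J$. For $|J| = n_k$, we define $\Psi_J$, $q_J$ and $b_J$ with $M = M_k$. For arbitrary summable positive numbers $\epsilon_k$, put
\[
h_{n_k} \coloneqq \epsilon_k (1 - \chi_J + b_J - q_J), \qquad J = [1,n_k],
\]
and let all other $h_n$ be zero. The content of an arc of level $j$ ranges over $M_j$ independently of the other letters. Therefore $\Psi_J$ is annihilated by all terms of $h$ inside $J$.

For an interval $I$, let $\calj_k(I)$ be the set of intervals $J \supset I$ of length $n_k$ whose first $2m_k$ sites do not meet $I$. Then $n_k - 2m_k - |I| \le |\calj_k(I)| \le n_k$. The projections $b_J$ for $J \in \calj_k(I)$ are mutually orthogonal, since distinct arcs of the same length are disjoint.

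\begin{lem}
\label{lem_words}
Let $k \ge 2$.
\begin{enumerate}
\item In a word of $M_l$ with $l > k$, at most $2m_k + 1$ consecutive sites lie outside the arcs of level $k$.
\item For $f \in E_z^I$ and $J \in \calj_k(I)$, we have $\chi_J f b_J = b_J f b_J$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq_word}, such a word has exactly $m_k$ sites before its first arc of level $k$ and after its last one. The rest is a sequence of arcs of level at least $k$, separated by at most one letter. The statement follows by induction on $l$.

(2) Let $x$ be an admissible word on $J$ that agrees with some $w \in M_k$ on the first $2m_k$ sites. We have to show $x \in M_k$. Embed $x$ in a word of some $M_l$. Its first letter is a $+$ that is not matched within $n_{k-1}$ sites, so it opens an arc of level at least $k$. If the level were larger than $k$, then the $(m_k+1)$st letter would open an arc of level $k$. But in $w$ this letter opens the first tile, whose arc closes within the first $2m_k$ sites. Hence the level is $k$.
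\end{proof}

\begin{lem}
\label{lem_limit2}
For $f \in E_z^I$, there is $\kappa(f) \in T_\cald(z)$ such that the mean of $\|t_J(f) - \kappa(f)\|^2$ over $J \in \calj_k(I)$ tends to zero.
\end{lem}

\begin{proof}
The implied constants below depend only on $f$ and $I$, and $k$ is large. Let $t_k$ be the mean of $t_J(f)$ over $\calj_k(I)$. Consider $J \in \calj_k(I)$ such that $I$ lies in the part $y$ of \eqref{eq_word}, at distance at least $R_k + m_k$ from its ends. This excludes a proportion $O(4^{-k})$ of the intervals.

For $J' \in \calj_{k-1}(I)$, put $\theta(J') \coloneqq \|b_{J'}\Psi_J\|^2$. This is the proportion of words in which a tile starts at the left end of $J'$. By \eqref{eq_renewal},
\[
\sum_{J'} \bigl| \theta(J') - |\calj_{k-1}(I)|^{-1} \bigr| = O(4^{-k}).
\]
In particular, $\|\Psi_J - \sum_{J'} b_{J'}\Psi_J\| = O(2^{-k})$. Since $\chi_{J'}\Psi_J = \Psi_J$ and exactly one arc encloses a tile, Lemmata \ref{lem_words}(2) and \ref{lem_phi}(2) give
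\[
(\id_z \otimes \Psi_J^\ast) f b_{J'} \Psi_J = (\id_z \otimes \Psi_J^\ast) b_{J'} f b_{J'} \Psi_J = \theta(J') \Phi(t_{J'}(f)).
\]
Summing over $J'$, we obtain $t_J(f) = \Phi(t_{k-1}) + O(2^{-k})$. Hence $t_k = \Phi(t_{k-1}) + O(2^{-k})$, and $t_{k+l} = \Phi^l(t_k) + O(2^{-k})$ uniformly in $l$. By Lemma \ref{lem_phi}(1), $t_k$ converges to an element $\kappa(f)$ of $T_\cald(z)$. The estimate for $t_J(f)$ now gives the statement.
\end{proof}

Enlarging or shifting $I$ changes only a vanishing proportion of $\calj_k(I)$. So for $z = \one$ we again obtain a translation invariant state $\omega \coloneqq \kappa$ of zero energy.

\begin{prop}
\label{prop_unique}
The state $\omega$ is the only translation invariant ground state of $h$, and $(Y,h,\omega)$ is a model for $\cald \subset \calb$.
\end{prop}

\begin{proof}
Let $\varphi$ be any translation invariant state of zero energy, and form $H_z$, $K_z$ and $\Omega$ with respect to $\varphi$. Only admissible words have nonzero probability in $\varphi$. By Lemma \ref{lem_words}(1) and translation invariance, the number $\beta_k \coloneqq \varphi(b_J)$ for $|J| = n_k$ is at least $(n_k + 2m_k + 1)^{-1}$. Hence $\beta_k |\calj_k(I)| \to 1$, that is, $\sum_{J \in \calj_k(I)} b_J \Omega \to \Omega$.

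Let $f \in E_z^I$ and $\xi \in K_z$. We have $\chi_J \xi = \xi$, $b_J \xi = q_J \xi$ and $b_J \Omega = q_J \Omega$. By Lemma \ref{lem_words}(2) and \eqref{eq_compress},
\[
\langle \xi, f\Omega \rangle = \lim_k \sum_{J \in \calj_k(I)} \langle \xi, \chi_J f b_J \Omega \rangle = \lim_k \Bigl\langle \xi, \sum_{J \in \calj_k(I)} (t_J(f) \otimes q_J)\Omega \Bigr\rangle.
\]
Replacing every $t_J(f)$ by $\kappa(f)$ changes the last sum by a vector of squared norm $\beta_k \sum_J \|t_J(f) - \kappa(f)\|^2$, which tends to zero by Lemma \ref{lem_limit2}. Thus $\langle \xi, f\Omega \rangle = \langle \xi, \kappa(f)\Omega \rangle$. For $z = \one$ and $\xi = \Omega$, this says $\varphi = \omega$. For general $z$, it is \eqref{eq_goal}.
\end{proof}

\section{Realization of commutative Q-systems}
\label{sec_main}

We now combine the previous sections.

\begin{thm}
\label{main1}
Let $\calc$ be a unitary fusion category and let $\Theta$ be an irreducible Q-system in $Z(\calc)$. The following are equivalent, where each of (2), (3) and (4) refers to the chain $\cala(\calc,W)$ for some full object $W$.
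\begin{enumerate}
\item $\Theta$ is commutative.
\item $\Theta$ is the condensate of a pure translation invariant state.
\item $\Theta$ is the condensate of a pure translation invariant zero energy ground state of a nearest neighbor interaction, and the vacuum vector of this state is unique.
\item For every sequence of positive numbers $\delta_n$, there is an interaction with $\|h_n\| \le \delta_n$ that has exactly one translation invariant ground state. This state is pure and has zero energy, its vacuum vector is unique, and its condensate is $\Theta$.
\end{enumerate}
\end{thm}

\begin{proof}
Each of (3) and (4) implies (2), and (2) implies (1) by Proposition \ref{prop_comm}. Assume (1) and take $B$ and $\cald$ as in Lemma \ref{lem_pair}. Applying Proposition \ref{prop_induction} to the model of Proposition \ref{prop_nn} gives (3). Applying it to the model of Proposition \ref{prop_unique}, with sufficiently small $\delta$ and $\epsilon_k$, gives (4). If $\cald$ is trivial, we use the model $Y = \one$ in both cases.
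\end{proof}

\begin{rem}
The case of a trivial $\cald$ gives the full centers, and the interaction then consists of commuting projections, as in \cite{Ina}. For modular $\calc$, these are Rehren's $\alpha$-induction Q-systems \cite{BKL}. Every other condensate is a proper subalgebra of a full center, and the nested arcs remove the order parameters that do not belong to it.
\end{rem}

Finally, we consider $\Theta = \one$. By a \emph{field algebra} for $\cala$, we mean a C${}^\ast$-algebra $\mathcal{F} \supset \cala$ with the same unit that is the closed linear span of $\cala$ and the images of some bimodule maps $E_z \to \mathcal{F}$, where the objects $z$ are simple and different from $\one$. An example is the extension of $\cala$ by a Lagrangian algebra, which is how the chains with $\calc$-symmetry are described in \cite{EJ}.

\begin{thm}
\label{main2}
For every unitary fusion category $\calc$, there are interactions and ground states $\omega$ as in Theorem \ref{main1}(3) and (4) in which the symmetry is unbroken. They have the following properties.
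\begin{enumerate}
\item The functor $z \mapsto H_z$ from $Z(\calc)$ to the representations of $\cala$ is fully faithful.
\item The state $\omega$ has exactly one extension to any field algebra $\mathcal{F}$. This extension is pure and is invariant under every positive map of $\mathcal{F}$ that fixes $\cala$ pointwise.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{main1} to $\Theta = \one$. By Frobenius reciprocity,
\[
\hom_\cala(H_z,H_w) \cong \hom_\cala(H,H_{w\overline{z}}) \cong \hom(\one, w\overline{z}).
\]
So the representations $H_z$ for simple $z$ are irreducible and mutually inequivalent, which is (1).

Let $\varphi$ be an extension of $\omega$ with GNS vector $\Omega_\varphi$, and let $\sigma: E_z \to \mathcal{F}$ be one of the bimodule maps. Take $f_i \in E_z$ with $\sum_i f_i f_i^\ast = \id$. Since $\sigma(f) = \sum_i \sigma(f_i) (f_i^\ast f)$, the map $f\Omega \mapsto \sigma(f)\Omega_\varphi$ is a bounded intertwiner. Its composition with the projection onto $\overline{\cala\Omega_\varphi} \cong H$ vanishes by (1). Hence $\varphi(\sigma(f)) = 0$, and this determines $\varphi$. A unique extension of a pure state is pure, and the invariance also follows from uniqueness.
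\end{proof}

\end{document}
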